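\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=3.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Backward Bubbling and Non-Uniqueness for the Fractional Harmonic Gradient Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
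\maketitle

\begin{abstract}
In this paper, we show that energy class solutions of the half-harmonic gradient flow (Plateau flow) on $S^1$ are in general neither unique nor partially regular. We construct a smooth closed hypersurface $N$ and a solution with values in $N$ which starts from a constant map and creates a bubble. This answers Struwe's question on backward bubbling, and shows that the assumptions on the energy in the uniqueness theorems of Wettstein \cite{wettstein} and Wright \cite{wright} cannot be removed. The times at which bubbles are present, their positions and their scales can be prescribed. In particular, we obtain solutions which are discontinuous on a set of positive measure, and smooth solutions which blow up in finite time faster than any given rate.
\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this paper is to decide whether the half-harmonic gradient flow with values in a general closed manifold is well-posed in its energy class. Wettstein proved existence for small initial energy, and uniqueness among the solutions whose energy is small at all times, first for spheres \cite{wettsteinsphere} and then for all closed targets \cite[Theorems 1.2 and 4.2]{wettstein}. Struwe \cite[Theorem 1.2]{struwe} and Wright \cite[Theorem 1.2]{wright} extended this to large energy:

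\begin{thm}[Struwe, Wright]\label{known}
Let $N\subset\R^n$ be a closed manifold with parallelisable normal bundle, for instance a closed hypersurface. For every $u_0\in H^{1/2}(S^1;N)$, there is a global energy class solution with datum $u_0$ and non-increasing energy, which is smooth for $t>0$ away from finitely many points. Moreover, there is $\varepsilon_0=\varepsilon_0(N)>0$ such that it agrees with every energy class solution $u$ on $[0,T[$ which has the same datum and satisfies:
\begin{equation}\label{jump}
\limsup_{t'\searrow t}E(u(t'))<E(u(t))+\varepsilon_0,\qquad\forall t\in[0,T[.
\end{equation}
\end{thm}

Let us recall the notions involved. We write $S^1=\R/2\pi\Z$, $\Lambda=(-\Delta)^{1/2}$ and:
$$E(u):=\frac12\int_{S^1}|(-\Delta)^{1/4}u|^2\,dx.$$
The critical points of $E$ among maps into $N$ are the half-harmonic maps of Da Lio and Rivi\`ere \cite{dalioriv}. They are characterised by $\Lambda u\perp T_uN$, on $S^1$ as well as on $\R$, and their harmonic extensions are branched minimal discs with free boundary on $N$, see \cite{millotsire}. The $L^2$-gradient flow of $E$, called Plateau flow in \cite{struwe,rsw}, is:
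\begin{equation}\label{flow}
u_t+d\pi(u)\Lambda u=0,\qquad\text{or equivalently}\qquad Lu:=u_t+\Lambda u\perp T_uN,
\end{equation}
where $d\pi(u)$ is the orthogonal projection onto $T_uN$. An \emph{energy class solution} is a weak solution of \eqref{flow} with:
$$u\in L^\infty(\R_+;H^{1/2}(S^1;N)),\qquad u_t\in L^2(\R_+;L^2(S^1)).$$
We always take the representative which is continuous in time with values in $L^2$.

For the harmonic map flow on surfaces, the analogue of Theorem \ref{known} is due to Struwe \cite{struwe85}, Freire \cite{freire} and Rupflin \cite{rupflin}. In that case a condition on the energy is necessary, as shown by the backward bubbles of Topping \cite{toppingreverse} and of Bertsch, Dal Passo and van der Hout \cite{bertsch}. Struwe asked in \cite[Section 1]{struwe} whether backward bubbling is possible for \eqref{flow}. To our knowledge, no example of non-uniqueness for \eqref{flow} on $S^1$ has been given, so that \eqref{jump} might have been superfluous. We shall prove:

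\begin{thm}\label{main}
There exist a smooth, closed, connected hypersurface $N\subset\R^{50}$ with $0\in N$ and an energy class solution $u$ of \eqref{flow}, smooth on $([0,1]\times S^1)\setminus\{(0,0)\}$, such that:
$$u(0,\cdot)\equiv0,\qquad\lim_{t\searrow0}E(u(t))>0.$$
In particular, a constant initial datum admits a continuum of energy class solutions.
\end{thm}

Thus no smallness of the initial energy implies uniqueness in the whole energy class. Theorem \ref{main} is a special case of a result in which the entire history of the bubbles is prescribed. Let $\rho\in C^\infty_c([0,\infty[)$ satisfy $0\le\rho(t)\le t$, and $\rho(t)=t$ on $[0,1]$. Put $I:=\{\rho>0\}$, and let $\xi:I\to S^1$ be locally constant with $\xi=0$ on $I\cap[0,4]$. We call such a pair $(\rho,\xi)$ \emph{admissible}. We denote by $\Sigma$ the set of points $(t,x)$ with $t\notin I$ which lie in the closure of the graph of $\xi$.

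\begin{thm}\label{general}
There is $E_*>0$ with the following property. Let $(\rho,\xi)$ be admissible, let $\kappa$ be sufficiently large and put $\lambda:=e^{-\kappa/\rho}$ on $I$. Then there exist a smooth, closed, connected hypersurface $N\subset\R^{50}$ and an energy class solution $u$ of \eqref{flow} with $u(0,\cdot)\equiv0$, such that:
\begin{itemize}
\item[(i)] $u$ is smooth outside $\Sigma$ and discontinuous at every point of $\Sigma$.
\item[(ii)] $\sup_{t\ge0}|E(u(t))-E_*\mathbf 1_I(t)|\to0$ as $\kappa\to\infty$.
\item[(iii)] If $t_k\in I$ converges to a time $t_*\notin I$, then a subsequence of $u(t_k,\xi(t_k)+\lambda(t_k)\,\cdot\,)$ converges in $C^\infty_{loc}(\R)$ to a non-constant half-harmonic map $\R\to N$. As $t_k$ approaches an endpoint $t_*$ of a component of $I$ from within that component, a continuum of limits with pairwise different images occurs.
\end{itemize}
\end{thm}

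\begin{cor}\label{consequences}
Each of the following holds for a suitable closed hypersurface $N\subset\R^{50}$.
\begin{itemize}
\item[(a)] Given a Cantor set $K\subset[5,6]$, possibly of positive measure, there is an energy class solution with constant datum which is discontinuous at every point of $K\times S^1$.
\item[(b)] There are two different energy class solutions with the same smooth datum, both satisfying:
$$E(u(t_2))+\int_{t_1}^{t_2}\|u_t\|_{L^2}^2\,dt\le E(u(t_1))\qquad\text{whenever }0\le t_1\le t_2\text{ and }t_1\ne1.$$
\item[(c)] Given a continuous function $\Gamma:[0,1[\,\to\R$, there is a smooth solution on $[0,1[\,\times S^1$ which blows up at $t=1$, has a continuum of different bubbles there, and satisfies $\|u_x(t)\|_{L^\infty}\ge\Gamma(t)$ for $t$ close to $1$.
\end{itemize}
\end{cor}

Part (a) is optimal in the sense that, for $N$ as in Theorem \ref{known}, the singular times of an energy class solution are always nowhere dense. Indeed, $t\mapsto E(u(t))$ is bounded and lower semicontinuous, so every interval contains a subinterval on which it oscillates by less than $\varepsilon_0$, and there Theorem \ref{known} applies. Part (b) shows that \eqref{jump} cannot be replaced by an energy inequality holding from almost every time. Examples of finite time blow-up were asked for in \cite{wettstein,wettsteinaspects,struwe}. Part (c) shows that for general smooth targets there is not even a bound on the rate.

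Our targets depend on the prescribed data and are not real analytic. We make no claim about spheres or curves, and in particular none about the conjecture of Sire, Wei and Zheng \cite{swz} for $N=S^1$, see also \cite{koch}. The dimension $50$ has not been optimised.

Let us describe the technique. Every smooth solution of \eqref{flow} satisfies the two scalar equations:
\begin{equation}\label{ortho}
Lu\cdot u_t=0,\qquad Lu\cdot u_x=0,
\end{equation}
which do not involve $N$. We first solve \eqref{ortho}, and only afterwards build a hypersurface through the image of $u$ with normal $Lu$. The idea of choosing the equation after the solution is taken from Tao's work on wave systems \cite{tao}. Specially designed targets with winding, non-unique bubbles appear in Topping's work \cite{toppingwinding} on the harmonic map flow. The difficulty in our case is to keep $N$ smooth as $\lambda\to0$, and we use three ingredients.

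First, a bubble can change its size without outside influence by changing its shape periodically. We construct a torus of bubbles along which a rotation forces a dilation, in the same way as a cyclic stroke moves a swimmer at low Reynolds number \cite{shapere}. The bubble turns infinitely often as it emerges. Second, $N$ is flat near $0$, and there we use the factorisation $(\partial_t+\Lambda)(\partial_t-\Lambda)=\partial_t^2+\partial_x^2$. It confines all errors to the core of the bubble, where \eqref{ortho} can be solved to all orders in $\lambda$ by Cauchy integrals. Third, the remaining error is absorbed by four additional components, which the bubble itself emits at alternating times.

In Section 2, we collect facts on $\Lambda$ and $L$ and introduce symbol classes. Section 3 contains the construction of the bubbles. In Section 4.1, we solve \eqref{ortho} to all orders, and in Section 4.2 exactly. The target is built in Section 4.3, and the results stated above are deduced in Section 4.4. The appendix contains a fixed point argument.

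\section{Preliminaries}

\subsection{Half-Laplacian and Cauchy Transform}

Let $\cD=\cD_0$ be the Fr\'echet space of smooth real functions on $\R$ supported in $[-1,1]$, and let:
$$\cD_k:=\Big\{q\in\cD\ \Big|\ \int y^jq\,dy=0\ \text{ for }0\le j<k\Big\}.$$
For $k\ge1$, let $\cA_k$ be the space of holomorphic functions on the upper half-plane which are smooth up to the real axis, real on $\{y\in\R:|y|\ge1\}$ and $O(|\zeta|^{-k})$ at infinity. By Schwarz reflection, they are holomorphic near infinity. We identify them with their boundary values. The Cauchy transform
$$\cC q(\zeta):=\frac1\pi\int\frac{q(y)}{y-\zeta}\,dy$$
is a bijection $\cD_{k-1}\to\cA_k$ with inverse $\im$, by the Plemelj formula, the expansion at infinity and Liouville's theorem. We use it to give $\cA_k$ its topology. Clearly $\cA_j\cA_k\subset\cA_{j+k}$ and $y\cA_{k+1}\subset\cA_k$, and differentiation is an isomorphism $\cA_k\to\cA_{k+1}$. With $\Lambda$ also denoting the half-Laplacian on $\R$, we have for $f\in\cA_1$ and $G\in\cD$:
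\begin{equation}\label{CR}
\Lambda\re f=\im f',\qquad\Lambda\im f=-\re f',\qquad\re\cC(G')=-\Lambda G.
\end{equation}

We fix $\varphi\in\cD$ with $\varphi>0$ on $]-1,1[$ and $\int\varphi=1$, and put $\gamma:=\cC\varphi\in\cA_1$.

\begin{lem}\label{gamma}
Multiplication by $\gamma$ is an isomorphism $\cA_k\to\cA_{k+1}$. The functions $\re\gamma^k$ and $\re\gamma^{k+1}$ have no common zero on $\R$. The function $\re\gamma^4$ is positive at $\pm1$ and has a zero in $]-1,1[$.
\end{lem}

\begin{proof}
We have $\im\gamma>0$ in the open half-plane and on $]-1,1[$, while $\gamma>0$ for $y\le-1$ and $\gamma<0$ for $y\ge1$. So $\gamma$ has no zero in the closed half-plane, and it has a simple zero at infinity. This gives the first claim. If $\gamma^k(y)$ and $\gamma^{k+1}(y)$ were both imaginary, then $\gamma(y)$ would be real, and hence zero. Finally, $\arg\gamma$ passes from $0$ to $\pi$ on $[-1,1]$.
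\end{proof}

The half-Laplacian on $S^1$ is obtained from the one on $\R$ by periodisation. Hence, for $G\in\cD$, $0<\lambda\le1$ and $|\lambda y|\le\pi$:
\begin{equation}\label{period}
\lambda\,\Lambda_{S^1}\big[G(\cdot/\lambda)\big](\lambda y)=\Lambda_\lambda G(y):=\Lambda G(y)+\lambda^2\int\mathsf k\big(\lambda(y-y')\big)G(y')\,dy',
\end{equation}
where $\mathsf k(x)=-\frac1\pi\sum_{j\ne0}(x+2\pi j)^{-2}$ is smooth for $|x|<2\pi$.

\subsection{The Fractional Heat Operator}

The solution of $Lw=g$ with $w(0)=0$ is:
$$L^{-1}g(t)=\int_0^tP(t-t')*g(t')\,dt',\qquad P(\tau,x)=\frac1{2\pi}\sum_{k\in\Z}e^{-|k|\tau+ikx}.$$
The Poisson kernel $P$ is positive with mass $1$. For bounded $\tau$, it satisfies $\|\partial_x^kP(\tau)\|_{L^1}\le C\tau^{-k}$ and $|\partial^\alpha P|\le C\tau^{-1-|\alpha|}$, and its derivatives are bounded away from $x=0$. We write $\nabla w$ for the matrix with columns $w_t$ and $w_x$. Expanding $\|Lw\|_{L^2}^2$, we find for $w=L^{-1}g$ and $g\in L^2$:
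\begin{equation}\label{linearenergy}
2E(w(t))+\int_0^t\|\nabla w\|_{L^2}^2\,dt'=\int_0^t\|g\|_{L^2}^2\,dt'.
\end{equation}

\subsection{Symbol Classes}

From now on, we fix an admissible pair $(\rho,\xi)$ and $T\ge5$ with $\supp\rho\subset[0,T-1]$. For $\kappa\ge T$, we put:
$$\ell:=\kappa/\rho\ge1,\quad\lambda:=e^{-\ell},\quad\beta:=\dot\lambda/\lambda\quad\text{on }I,\qquad\mu(t):=e^{-\kappa/t}\quad\text{on }]0,T].$$
The function $\mu$ is increasing, $\lambda\le\mu\le e^{-\kappa/T}$, and $\lambda=\mu$ on $]0,1]$. Also $\mu(t)\le\min(t,e^{-1})$. \emph{All constants below are independent of $\kappa$.}

Let $\T^6=(\R/2\pi\Z)^6$. A \emph{symbol of order $m$} is a family, indexed by $\kappa$, of smooth functions $a(t,\vartheta,c,y)$ on $I\times\T^6\times[\frac12,2]\times[-4,4]$ such that:
$$|\partial^\alpha a|\le C_\alpha\,\ell^{C_\alpha}\lambda^m,\qquad\forall\alpha.$$
We write $a\in\cS^m$, and $a\in\cS^m_0$ if in addition $a=0$ for $|y|\ge1$. We put $\cS^\infty:=\bigcap_m\cS^m$. Symbols may be vector-valued or independent of some of the variables. We have $\lambda^m\in\cS^m$, $\beta\in\cS^0$ and $\cS^m\cS^{m'}\subset\cS^{m+m'}$. Differentiation preserves the order, and so does a fixed continuous linear operator $\cD\to C^\infty([-4,4])$ acting in $y$. By \eqref{period}, $\Lambda_\lambda-\Lambda$ maps $\cS^m_0$ to $\cS^{m+2}$.

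\begin{lem}\label{symbols}
\begin{itemize}
\item[(i)] Suppose that a function is smooth for $t\in I$, and that it and all its derivatives are $O(\lambda^{1/2})$. Then its extension by zero to $t\in\R$ is smooth. This applies to every symbol in $\cS^1$.
\item[(ii)] Given $a_k\in\cS^k$ for $k\ge0$, there is $a\in\cS^0$ with $a-\sum_{k<m}a_k\in\cS^m$ for all $m$. It is a locally finite sum of the $a_k$, with coefficients depending only on $\lambda$.
\end{itemize}
\end{lem}

\begin{proof}
Since $\rho$ is Lipschitz, $\lambda(t)$ vanishes faster than every power of $\operatorname{dist}(t,\R\setminus I)$. This gives (i). Part (ii) is Borel's construction. Take $\eta\in C_c^\infty(]-1,1[)$ with $\eta=1$ near $0$. The symbols $\eta(\lambda/\epsilon)$ are bounded in $\cS^0$ uniformly in $\epsilon$, and $1-\eta(\lambda/\epsilon)\in\cS^\infty$. Choose $\epsilon_k\to0$ such that $|\partial^\alpha(\eta(\lambda/\epsilon_k)a_k)|\le2^{-k}\lambda^{k-1}$ for $|\alpha|\le k$. Then $a=\sum_k\eta(\lambda/\epsilon_k)a_k$ has the required properties.
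\end{proof}

\section{A Torus of Rotating Bubbles}

In this section, we construct the profiles of the bubbles. No target manifold is involved yet. On $\C^k$, the dot denotes the complex bilinear product.

\subsection{Construction of the Profiles}

For $X,Y\in\C^k$, let $R_\theta(X,Y):=(X\cos\theta-Y\sin\theta,\ X\sin\theta+Y\cos\theta)$. With $J:=\operatorname{diag}(1,1,-1)$, we define:
$$\mathbf a:=(\gamma^4,\,y\gamma^4,\,\gamma^5,\,y\gamma^5),\qquad\mathbf p:=\gamma^9\,(1-\gamma^2,\,2\gamma,\,1+\gamma^2),$$
and, for $t\in\R$ and $\vartheta=(\vartheta_0,\dots,\vartheta_5)\in\T^6$:
$$f_{cl}:=R_{t/T}(\mathbf a,0)\in\C^8,\qquad f_j:=R_{\vartheta_j}\Big(\mathbf p,\frac{y^{j+1}}{j+1}J\mathbf p\Big)\in\C^6,\quad0\le j\le5.$$
We call $f_{cl}$ the \emph{clock}, as it separates the bubbles belonging to different times, and the $f_j$ the \emph{rotors}. All their components lie in $\cA_3$. The function
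$$\Psi:=f_{cl}'\cdot f_{cl}'+\sum_jf_j'\cdot f_j'\in\cA_8$$
does not depend on $t$ and $\vartheta$, and it is non-negative for $|y|\ge1$. We define $f_\pm\in\cA_3$ by $f_\pm'=\frac12(\gamma^4\pm\Psi\gamma^{-4})$ and put:
$$f:=(f_-,f_{cl},f_0,\dots,f_5)\in\C^{45},\qquad\omega(t,\vartheta,y):=(\re f,\ \im f_+)\in\R^{46}.$$
By \eqref{CR}, we have:
\begin{equation}\label{hopf}
\Lambda\omega=(\im f',\,-\re f_+'),\qquad|\omega_y|^2-|\Lambda\omega|^2+2i\,\Lambda\omega\cdot\omega_y=f'\cdot f'-(f_+')^2.
\end{equation}
These identities hold for arbitrary $f,f_+$ with components in $\cA_1$.

\begin{lem}\label{bubble}
The map $\omega$ has the following properties.
\begin{itemize}
\item[(i)] It is an injective immersion of $[-1,T+1]\times\T^6\times\R$ into $\R^{46}\setminus\{0\}$, and $\omega\to0$ uniformly as $|y|\to\infty$.
\item[(ii)] $\Lambda\omega$ is orthogonal to $\omega_y$, $\omega_t$ and all $\omega_{\vartheta_j}$. It vanishes nowhere, and for $|y|\ge1$ it is a negative multiple of the last basis vector $e_{46}$.
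\item[(iii)] $\im f'\cdot\partial_t\im f=0$ and $\im f'\cdot\partial_{\vartheta_j}\im f=y^jw(y)$, where $w:=4|\gamma|^{18}(\im\gamma)^2\in\cD$ is positive on $]-1,1[$.
\item[(iv)] $\omega\cdot\Lambda\omega\in\cD$ does not depend on $t$ and $\vartheta$, and $E_*:=\frac12\int\omega\cdot\Lambda\omega\,dy>0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) By Lemma \ref{gamma}, $\re f_{cl}$ has the form $(X,yX)$ with $X\ne0$, after reordering its components. So $y$ is a smooth function of $\omega$. Also $\re\mathbf p\ne0$, because $\gamma^9$ and $\gamma^{10}$ are real linear combinations of the components of $\mathbf p$. For fixed $y$, each of $\re f_{cl},\re f_0,\dots,\re f_5$ is therefore a non-zero vector rotated by its own angle. As $t/T$ ranges over an interval of length less than $2\pi$, the claim follows.

(ii), (iii) We have $(f_+')^2-(f_-')^2=\Psi$. So \eqref{hopf} gives $\Lambda\omega\cdot\omega_y=0$ and $|\Lambda\omega|=|\omega_y|\ne0$. For $|y|\ge1$, we have $\im f'=0$ and $f_+'>0$. For a block $\phi=R_\theta(X,Y)$, we compute:
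\begin{align}
\im\phi'\cdot\partial_\theta\re\phi&=\re X\cdot\im Y'-\re Y\cdot\im X'=:W(X,Y),\label{W}\\
\im\phi'\cdot\partial_\theta\im\phi&=\im X\cdot\im Y'-\im Y\cdot\im X'.\notag
\end{align}
Both expressions vanish for the clock. For the rotor $f_j$, they equal $y^j\re\mathbf p\cdot J\im\mathbf p$ and $y^j\im\mathbf p\cdot J\im\mathbf p$. Now $\mathbf p\cdot J\mathbf p=0$. Hence the first is zero, and the second is:
$$\tfrac12y^j\,\bar{\mathbf p}\cdot J\mathbf p=\tfrac12y^j|\gamma|^{18}\big(4|\gamma|^2-4\re\gamma^2\big)=y^jw.$$

(iv) The first assertions follow from \eqref{hopf} and the orthogonality of $R_\theta$. Integration by parts gives $2E_*=\int\im f\cdot\Lambda\im f+\im f_+\,\Lambda\im f_+\,dy>0$.
\end{proof}

By (ii), turning a rotor costs no energy. By (iii), it nevertheless exerts a force in the $y$-direction, and this force will drive the change of scale.

\subsection{A Linear Equation for the Clock}

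\begin{lem}\label{clock}
There is a continuous linear map $\cD_1\to(\cA_2)^4$, $q\mapsto\mathbf b$, such that $W(\mathbf a,\mathbf b)=q$.
\end{lem}

\begin{proof}
We use the identity $W(X,Y)=(\re X\cdot\im Y)'-\im(X'\cdot Y)$. If $q\in\cD_6$, then $b:=\gamma^{-4}\cC q\in\cA_3$, and $\mathbf b:=(yb,-b,0,0)$ satisfies $W(\mathbf a,\mathbf b)=\im(\gamma^4b)=q$.

It remains to reach the five-dimensional quotient $\cD_1/\cD_6$. Take $\mathbf b=(\cC\eta,0,0,0)$ with $\eta\in\cD_1$. As $(\gamma^4)'\cC\eta\in\cA_7$, we have $W(\mathbf a,\mathbf b)=(\eta\re\gamma^4)'$ modulo $\cD_6$. This function has mean zero, and its moments of order $1\le j\le5$ are $-j\int\eta\,y^{j-1}\re\gamma^4\,dy$. The functions $1,\re\gamma^4,\dots,y^4\re\gamma^4$ are linearly independent on $[-1,1]$, since $\re\gamma^4$ has a zero there and does not vanish identically. Hence $\eta\in\cD_1$ can be chosen to give these five moments arbitrary values.
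\end{proof}

\section{The Fractional Harmonic Gradient Flow with Prescribed Bubbling}

For $t\in I$, we use the variable $y=(x-\xi(t))/\lambda(t)$, where $|x-\xi(t)|\le\pi$. We call
$$\cK:=\{(t,x)\ |\ t\in I,\ |y|\le1\}$$
the \emph{core}. The equations \eqref{ortho} say that the one-form $Lu\cdot du$ vanishes. This form is additive in the components of $u$. Our solution will be $u=(v,\tilde s)\in\R^{46}\times\R^4$, where $v$ carries the bubble and $\tilde s$ is small.

\subsection{Approximate Solutions}

\subsubsection{The Ansatz}

Define $G^0(t,\vartheta,\cdot)\in\cD^{45}$ by $G^0_y=\im f$, and put $H^0:=\im f_+$. Then $\omega=(-\Lambda G^0,H^0)$ by \eqref{CR}. An \emph{ansatz} consists of:
\begin{itemize}
\item profiles $G=cG^0+G^1$ and $H=cH^0+H^1$, where $G^1,H^1\in\cS^1_0$ are independent of $\vartheta$ and the rotor components of $G^1$ vanish;
\item velocities $V_0,\dots,V_5\in\cS^0$ and $V_*\in\cS^1$, which depend only on $(t,c)$.
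\end{itemize}
The amplitude $c$ is needed because the bubble has to supply the energy which it dissipates.

By Lemma \ref{symbols}, $V_*$ extends smoothly by zero to $t\in\R$. Let $\bar c$ solve $\bar c'=V_*(t,\bar c)$ with $\bar c(0)=1$. For large $\kappa$, this solution exists on $\R$ and has bounded derivatives of all orders, and $\bar c\to1$ in $C^1$ as $\kappa\to\infty$. Let $\bar\vartheta_j$ be a primitive of $V_j(t,\bar c(t))$ on $I$. Substituting $c=\bar c(t)$ or $\vartheta=\bar\vartheta(t)$ preserves the symbol classes. After both substitutions, we regard $G$ and $H$ as functions of $(t,x)$ and put:
\begin{equation}\label{defv}
v:=\big((\partial_t-\Lambda)(\lambda G),\ H\big)\quad\text{for }t\in I,\qquad v:=0\quad\text{for }t\notin I.
\end{equation}
Since $\Lambda^2=-\partial_x^2$, we have:
\begin{equation}\label{factor}
Lv=\big((\partial_t^2+\partial_x^2)(\lambda G),\ LH\big).
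\end{equation}
Outside the core, $v$ therefore lies in the hyperplane $e_{46}^\perp$ and $Lv$ is orthogonal to this hyperplane.

The time derivatives at fixed $y$ and at fixed $x$ act on symbols as:
$$D:=\partial_t+\sum_jV_j\partial_{\vartheta_j}+V_*\partial_c,\qquad\tilde D:=D-\beta y\partial_y.$$
By \eqref{period}, the functions $v$ and $\lambda Lv$ are obtained by substitution from:
\begin{equation}\label{UF}
U:=\big(-\Lambda_\lambda G+\lambda(\tilde D+\beta)G,\ H\big),\qquad F:=\big(G_{yy}+\lambda^2(\tilde D+\beta)^2G,\ \Lambda_\lambda H+\lambda\tilde DH\big).
\end{equation}
For every ansatz:
\begin{equation}\label{leading}
U-c\,\omega\in\cS^1,\qquad F-c\,\Lambda\omega\in\cS^1.
\end{equation}
By \eqref{period}, these two differences and their $y$-derivatives are also $O(\lambda^{1/2})$ on the whole interval $|y|\le\pi/\lambda$. Finally:
$$\lambda\,Lv\cdot dv=Q_t\,dt+Q_y\,dy,\qquad Q_t:=F\cdot DU,\quad Q_y:=F\cdot U_y.$$
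The symbols $Q_t$ and $Q_y$ vanish for $|y|\ge1$. They do not depend on $\vartheta$, because $\vartheta_j$ enters $U$, $DU$ and $F$ only through the rotation $R_{\vartheta_j}$ of one block.

\subsubsection{Correction to all Orders}

The symbols $\Theta_t,\Theta_y$ in the next statement will account for the last four components of $u$.

\begin{prop}\label{formal}
Let $\Theta_t,\Theta_y\in\cS^2_0$ depend only on $(t,y)$. Then there is an ansatz with:
$$Q_t+\Theta_t\in\cS^\infty,\qquad Q_y+\Theta_y\in\cS^\infty.$$
Moreover, $V_j-\nu_j\beta\in\cS^1$ for certain constants $\nu_0,\dots,\nu_5$ which are not all zero.
\end{prop}

\begin{proof}
We write $\hat Q:=Q+\Theta$. We start with the ansatz in which $G^1$, $H^1$ and all velocities vanish. For this ansatz, $\hat Q_t,\hat Q_y\in\cS^1$ by \eqref{leading} and Lemma \ref{bubble}(ii).

Suppose that $\hat Q_t,\hat Q_y\in\cS^k$ for some $k\ge1$. In four steps, we change the $V_j$ by elements of $\cS^{k-1}$, and $V_*,G^1,H^1$ by elements of $\cS^k$, so that afterwards $\hat Q_t,\hat Q_y\in\cS^{k+1}$. We denote changes by $\delta$, and equality modulo $\cS^{k+1}$ by $\equiv$.

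\medskip
\emph{Step 1: The moments of $\hat Q_y$.} Let $\delta V_j\in\cS^{k-1}$. By \eqref{UF}:
$$\delta U=\Big(\lambda c\sum_j\delta V_j\,\partial_{\vartheta_j}G^0,\ 0\Big)\in\cS^k,\qquad\delta F\equiv0.$$
We have $F\cdot U_{\vartheta_j}\in\cS^1$ by \eqref{leading} and Lemma \ref{bubble}(ii), so $\delta Q_t\in\cS^k$. Lemma \ref{bubble}(iii) gives:
$$\delta Q_y\equiv\lambda c^2\,w(y)\sum_{j=0}^5\delta V_j\,y^j.$$
The matrix $(\int y^{i+j}w\,dy)_{0\le i,j\le5}$ is positive definite. So there are unique $\delta V_j\in\cS^{k-1}$ for which the right hand side cancels the moments of order $0,\dots,5$ of $\hat Q_y$. After this step, $\hat Q_y\equiv q$ for a symbol $q\in\cS^k_0$ with values in $\cD_6$.

\medskip
\emph{Step 2: The rest of $\hat Q_y$.} Let $\delta f,\delta f_+$ be symbols of order $k$ with components in $\cA_2$. We change the profiles according to $\delta G_y=\im\delta f$ and $\delta H=\im\delta f_+$. Then $\delta G,\delta H\in\cS^k_0$ and:
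\begin{equation}\label{variation}
\delta U\equiv(\re\delta f,\ \im\delta f_+),\qquad\delta F\equiv(\im\delta f',\ -\re\delta f_+').
\end{equation}
Thus $\delta Q_t\in\cS^k$, and linearising \eqref{hopf} gives:
\begin{equation}\label{linearhopf}
\delta Q_y\equiv c\,\im\big(f'\cdot\delta f'-f_+'\,\delta f_+'\big).
\end{equation}
As $\cC q\in\cA_7$, the function $\phi:=c^{-1}\gamma^{-4}\cC q$ lies in $\cA_3$. We define $\delta f_\pm\in\cA_2$ by $\delta f_\pm'=\pm\phi$ and leave the other components unchanged. Since $f_-'+f_+'=\gamma^4$, we get $\delta Q_y\equiv-q$. Now $\hat Q_y\equiv0$, and still $\hat Q_t\in\cS^k$.

\medskip
\emph{Step 3: The mean of $\hat Q_t$.} Let $\delta V_*\in\cS^k$. In \eqref{UF}, the operator $\tilde D$ always comes with a factor $\lambda$. Hence $\delta U\equiv0$, $\delta F\equiv0$ and:
$$\delta Q_y\equiv0,\qquad\delta Q_t\equiv\delta V_*\,F\cdot U_c\equiv c\,\delta V_*\,\omega\cdot\Lambda\omega.$$
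We take $\delta V_*=-(2cE_*)^{-1}\int\hat Q_t\,dy$. By Lemma \ref{bubble}(iv), we then have $\hat Q_t\equiv\tilde q$ for a symbol $\tilde q\in\cS^k_0$ with values in $\cD_1$.

\medskip
\emph{Step 4: The rest of $\hat Q_t$.} We proceed as in Step 2, but change only the clock, by $\delta f_{cl}=R_{t/T}(0,\mathbf b)$. Then $f'\cdot\delta f'=0$, so $\delta Q_y\equiv0$ by \eqref{linearhopf}. Omitting the common rotation $R_{t/T}$, we obtain from \eqref{leading} and \eqref{variation}:
\begin{align*}
\delta Q_t&\equiv\delta F\cdot DU+F\cdot D\delta U\\
&\equiv(0,\im\mathbf b')\cdot\frac cT(0,\re\mathbf a)+c\,(\im\mathbf a',0)\cdot\Big(-\frac1T\re\mathbf b,\ D\re\mathbf b\Big)=\frac cT\,W(\mathbf a,\mathbf b).
\end{align*}
By Lemma \ref{clock}, there is a symbol $\mathbf b$ of order $k$ for which this equals $-\tilde q$. This completes the induction.

\medskip
All changes are independent of $\vartheta$. We sum them by Lemma \ref{symbols}(ii) and obtain an ansatz. If two choices of ansatz agree modulo $\cS^m$, then so do the corresponding $Q_t$ and $Q_y$. Hence $\hat Q_t,\hat Q_y\in\cS^\infty$.

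Modulo $\cS^1$, the velocities $V_j$ are those chosen in Step 1 for $k=1$. For the initial ansatz, \eqref{UF} and Lemma \ref{bubble} give, modulo $\cS^2$:
$$\hat Q_y=\lambda c^2\big(G^0_{yy}\cdot\tilde DG^0_y+H^0_y\,\tilde DH^0\big)=-\lambda c^2\beta\,y\,\big(|\im f'|^2+|\im f_+'|^2\big).$$
So $V_j=\nu_j\beta$ modulo $\cS^1$, with constants $\nu_j$. They are not all zero, because the moment of order one of $y(|\im f'|^2+|\im f_+'|^2)$ is positive.
\end{proof}

\subsection{Exact Solutions}

Suppose that $s$ is an $\R^2$-valued map with $Ls=0$ and $\nabla s$ invertible. Then a small error in \eqref{ortho} can be absorbed by changing $Ls$. As our solution starts from a constant, such a map must first be produced by a source. We therefore use two of them. While one is being produced, the other absorbs the error.

\subsubsection{The Auxiliary Components}

Choose a smooth function $\chi_1:\,]0,\infty[\,\to[0,1]$ which is $12$-periodic in $\log_2t$, equal to $1$ for $\log_2t\in[-2,2]$ and equal to $0$ for $\log_2t\in[4,8]$. Put $\chi_2:=1-\chi_1$ and:
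$$\psi_1(t):=\sum_{k\ge1}\varphi(\log_2t+12k-6),\qquad\psi_2(t):=\sum_{k\ge1}\varphi(\log_2t+12k).$$
The $j$-th derivatives of these four functions are $O(t^{-j})$. The $\psi_i$ vanish for $t\ge1/32$, and:
\begin{equation}\label{gap}
t\in\supp\chi_i,\quad t'\in\supp\psi_i\qquad\Longrightarrow\qquad t'\le t/2\quad\text{or}\quad t\le t'/2.
\end{equation}
For $i=1,2$, we define:
$$\phi_i(t,x):=\psi_i(t)\,\lambda^2\varphi(x/\lambda),\qquad g_i:=(\phi_i,\partial_x\phi_i),\qquad s_i:=L^{-1}g_i,$$
and we write $g=(g_1,g_2)$ and $s=(s_1,s_2)$. The source $g$ vanishes outside $\cK$. As a function of $(t,y)$, it belongs to $\cS^1_0$.

\begin{lem}\label{auxiliary}
For large $\kappa$, the following holds on $]0,T]\times S^1$.
\begin{itemize}
\item[(i)] $|\partial_t^j\partial_x^ks|\le C_{jk}\mu^{-k}$. In particular, $s\in\cS^0$ as a function of $(t,y)$. The map $s$ is continuous on $[0,\infty[\,\times S^1$, and smooth there except at $(0,0)$.
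\item[(ii)] There are smooth $2\times2$ matrices $B_1,B_2$ with $|\partial^\alpha B_i|\le C_\alpha\mu^{-C_\alpha}$, such that $B_i=0$ for $t\notin\supp\chi_i$, and $(\nabla s_1)^TB_1+(\nabla s_2)^TB_2=Id$ on $\cK$.
\end{itemize}
\end{lem}

\begin{proof}
(i) We have $|\partial_t^j\partial_x^kg|\le C\lambda^{1/2-k}$ and $\partial_t^js=L^{-1}\partial_t^jg$. Let $t\le1$, and split the integral defining $L^{-1}$ at $t-t'=\lambda(t)$. For $t-t'\ge\lambda(t)$, we put the $x$-derivatives on $P$. For $t-t'\le\lambda(t)$, we put them on $g$ and use $\lambda(t')\ge\lambda(t)/2$, which holds because $0\le\dot\lambda\le1/2$ on $]0,1]$. This gives the bound for $t\le1$. For $t\ge1$, all derivatives are bounded, because $g=0$ after time $1/32$. Continuity follows from the boundedness of $g$. Near a point $(0,x)$ with $x\ne0$, we can put all $x$-derivatives on $P$. So all derivatives of $s$ are $O(\lambda^{1/2})$ there.

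(ii) Fix $i$, and let $m(t):=\int_0^t\int\phi_i\,dx\,dt'=\int_0^t\psi_i\lambda^3\,dt'$. With $t_1=\min(t,1)$, the interval $[2^{-14}t_1,t_1]$ contains a whole bump of $\psi_i$. Hence $m(t)\ge\mu(t)^C$. We claim:
\begin{equation}\label{inverse}
|(\nabla s_i)^{-1}|\le C/m(t)\qquad\text{at all }(t,x)\in\cK\text{ with }t\in\supp\chi_i.
\end{equation}
First let $t\le4$, so that $\xi(t)=0$. We have:
$$\nabla s_i(t,x)=\int_0^t\!\!\int A(t-t',x-x')\,\phi_i(t',x')\,dx'dt',\qquad A:=\begin{pmatrix}P_\tau&P_x\\P_{x\tau}&P_{xx}\end{pmatrix}.$$
On the support of the integrand, $t/2\le t-t'\le4$ by \eqref{gap}, and $|x-x'|\le2\mu(t)$. The matrix $A(\tau,0)$ is diagonal, with entries at most $-e^{-4}/\pi$. Moreover:
$$|A(\tau,x-x')-A(\tau,0)|\le Ct^{-4}\mu(t)\le C\kappa^{-4}.$$
As $\phi_i\ge0$, we get $X\cdot\nabla s_iX\le-C^{-1}m(t)|X|^2$ for all $X\in\R^2$, which implies \eqref{inverse}.

For $t\ge4$, the mass $m$ is constant and:
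$$L^{-1}\phi_i=\frac m{2\pi}+\frac1\pi\re\sum_{k\ge1}m_ke^{k(ix-t)},\qquad m_k:=\iint e^{k(t'-ix')}\phi_i\,dx'dt'.$$
Here $|m_1|\ge m/2$ and $|m_k|\le me^{k/32}$. The $k$-th term contributes to $\nabla s_i$ a matrix with singular values $\pi^{-1}|m_k|e^{-kt}k$ and $\pi^{-1}|m_k|e^{-kt}k^2$. Since $2\sum_{k\ge2}k^2e^{k/32-4(k-1)}<1/2$, the first term dominates, and \eqref{inverse} holds for every $x$.

It follows that $|\det\nabla s_i|\ge\mu^{C_*}$ at the points in \eqref{inverse}, for some $C_*$. We put:
$$B_i:=\chi_i\,\eta\big(\mu^{-C_*}|\det\nabla s_i|\big)\,(\nabla s_i)^{-T},$$
where $\eta$ is smooth, vanishes on $[0,1/2]$ and equals $1$ on $[1,\infty[$. The bounds follow from (i).
\end{proof}

\subsubsection{Removal of the Remaining Error}

Write $\lambda\,Ls\cdot ds=\lambda\,g\cdot ds=\Theta_t\,dt+\Theta_y\,dy$. By Lemma \ref{auxiliary}(i), $\Theta_t,\Theta_y\in\cS^2_0$. From now on, we fix the ansatz given by Proposition \ref{formal} for these symbols, and the corresponding map $v$ from \eqref{defv}. In the coordinates $(t,x)$, the error of $(v,s)$ in \eqref{ortho} is:
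$$\cE:=(\nabla v)^TLv+(\nabla s)^TLs.$$
It vanishes outside $\cK$, and all its derivatives are $O(\lambda^M)$ for every $M$. By Lemma \ref{symbols}(i), it extends smoothly by zero to $t\notin I$.

\begin{prop}\label{exact}
For large $\kappa$, there is a smooth map $r:\R\times S^1\to\R^4$ which vanishes outside $\cK$ and satisfies $|\partial^\alpha r|\le C_{\alpha,M}\,\mu^M$ for all $\alpha$ and $M$, such that:
$$u:=(v,\tilde s),\qquad\tilde s:=s+L^{-1}r,$$
solves \eqref{ortho} on $I\times S^1$.
\end{prop}

The proof is a contraction argument based on \eqref{gap}, and it is given in Appendix A. Note that $L^{-1}r$ is smooth with bounded derivatives. So Lemma \ref{auxiliary}(i) also holds for $\tilde s$. The map $u$ is bounded on $\R_+\times S^1$.

\subsection{Construction of the Target Manifold}

We write points of $\R^{50}$ as $(z,\sigma)\in\R^{46}\times\R^4$. Let $\mathcal B\subset\R^4$ be a closed ball containing the image of $\tilde s$.

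\begin{prop}\label{target}
For large $\kappa$, there is a smooth closed hypersurface $N\subset\R^{50}$ which contains the image of $u$, agrees with $\{z_{46}=0\}$ near $\{0\}\times\mathcal B$, and satisfies $Lu\perp T_uN$ on $I\times S^1$.
\end{prop}

\begin{proof}
We obtain $N$ as a regular level set.

\medskip
\emph{Step 1: Near the core.} On $\cM:=[-1,T+1]\times\T^6\times[-4,4]$, we define $\tilde U$ and $\tilde F$ as follows. For $t\in I$, we substitute $c=\bar c(t)$ in $U$ and $F$, keeping $\vartheta$ as a free variable. For $t\notin I$, we put $\tilde U:=\bar c\,\omega$ and $\tilde F:=\bar c\,\Lambda\omega$. Both maps are smooth on $\cM$, by \eqref{leading} and Lemma \ref{symbols}(i). As $\kappa\to\infty$, they converge in $C^1$ to $\omega$ and $\Lambda\omega$. By Lemma \ref{bubble}, for large $\kappa$ the map $\tilde U$ is an embedding, $|\tilde F|\ge C^{-1}$ on $\cM$, and $\tilde F_{46}\le-C^{-1}$ for $|y|\ge1$. A tubular neighbourhood $\mathcal O\subset\R^{46}$ of $\tilde U(\operatorname{int}\cM)$ carries a smooth map $\Pi:\mathcal O\to\operatorname{int}\cM$ with $\Pi\circ\tilde U=id$.

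For $t\in I$, let $\tilde S(t,y)$ and $\tilde g(t,y)$ denote $\tilde s$ and $\lambda L\tilde s=\lambda(g+r)$ as functions of $(t,y)$. Put $q_j(t,y):=\tilde F\cdot\partial_{\vartheta_j}\tilde U$, which does not depend on $\vartheta$. Then $\tilde S\in\cS^0$ and $\tilde g\in\cS^1$. Also $q_j\in\cS^1$, by \eqref{leading} and Lemma \ref{bubble}(ii). For $z\in\mathcal O$ with $\Pi(z)=(t,\vartheta,y)$, we define:
$$\Phi_1(z,\sigma):=\tilde F(\Pi z)\cdot\big(z-\tilde U(\Pi z)\big)+\tilde g(t,y)\cdot\big(\sigma-\tilde S(t,y)\big)+\sum_jq_j(t,y)\sin\big(\vartheta_j-\bar\vartheta_j(t)\big),$$
where the last two terms are zero for $t\notin I$. The functions $\tilde g$, $\tilde g\cdot\tilde S$, $q_j\cos\bar\vartheta_j$ and $q_j\sin\bar\vartheta_j$ belong to $\cS^1$. By Lemma \ref{symbols}(i), $\Phi_1$ is therefore smooth on $\mathcal O\times\R^4$, although the angles $\bar\vartheta_j$ are unbounded.

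Let $t\in I$ and $|y|\le3$. Then $u(t,x)=(\tilde U(t,\bar\vartheta(t),y),\tilde S(t,y))$. At this point, $\Phi_1=0$ and:
$$d\Phi_1=\tilde F\cdot dz+\tilde g\cdot d\sigma-\Pi^*\Omega,\qquad\Omega:=\tilde F\cdot d\tilde U+\tilde g\cdot d\tilde S-\sum_jq_j\,(d\vartheta_j-\bar\vartheta_j'\,dt).$$
The covector $\Omega$ vanishes on $\partial_{\vartheta_j}$ by the definition of $q_j$. Its values on $\partial_y$ and on $\partial_t+\sum_j\bar\vartheta_j'\partial_{\vartheta_j}$ are the components of $\lambda\,Lu\cdot du$ in the coordinates $(t,y)$, which vanish by Proposition \ref{exact}. So $\Omega=0$, and:
\begin{equation}\label{normal}
\Phi_1(u)=0,\qquad\nabla\Phi_1(u)=(\tilde F,\tilde g)=\lambda\,Lu\qquad\text{for }t\in I,\ |y|\le3.
\end{equation}

\medskip
\emph{Step 2: Gluing to the hyperplane.} Let $\cZ_1:=\tilde U([0,T]\times\T^6\times[-2,2])$, and let $\cZ_2$ be the closure of $\{0\}\cup\{v(t,x):t\in I,\ |y|\ge3\}$. By \eqref{leading} and the remark after it, as $\kappa\to\infty$ these sets lie in arbitrarily small neighbourhoods of:
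$$\omega\big([0,T]\times\T^6\times[-2,2]\big)\qquad\text{and}\qquad\{0\}\cup\omega\big([0,T]\times\T^6\times\{|y|\ge3\}\big).$$
These two sets are compact and disjoint by Lemma \ref{bubble}(i). For large $\kappa$, we may thus choose $\chi\in C^\infty_c(\mathcal O;[0,1])$ with $\chi=1$ near $\cZ_1$ and $\chi=0$ near $\cZ_2$. We put:
$$\Phi(z,\sigma):=\chi(z)\,\Phi_1(z,\sigma)-(1-\chi(z))\,z_{46}.$$
Consider a point $u(t,x)$ with $t\in I$.
\begin{itemize}
\item If $|y|\le2$, then $\Phi=\Phi_1$ near this point, and \eqref{normal} applies.
\item If $2\le|y|\le3$, then $\Phi_1=z_{46}=0$ at this point, and $\lambda Lu=\tilde F_{46}\,e_{46}$ by \eqref{factor}. Hence $\Phi=0$ and $\nabla\Phi=(\chi\tilde F_{46}-(1-\chi))\,e_{46}$, with a coefficient at most $-C^{-1}$.
\item If $|y|\ge3$, then $\Phi=-z_{46}$ near this point, $u_{46}=0$, and $Lu$ is a multiple of $e_{46}$.
\end{itemize}
In all cases, $Lu$ is a multiple of $\nabla\Phi(u)$. For $t\notin I$, the map $u$ takes values in $\{0\}\times\mathcal B$, and $\Phi=-z_{46}$ near this set. Let $\cZ$ be the union of $\{0\}\times\mathcal B$ and the closure of the image of $u$. We have shown that $\Phi=0$ and $|\nabla\Phi|\ge C^{-1}$ on the compact set $\cZ$.

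\medskip
\emph{Step 3: Closing up.} Choose $\eta\in C_c^\infty(\{\nabla\Phi\ne0\};[0,1])$ with $\eta=1$ near $\cZ$. For $a>0$, let:
$$N:=\{\eta\,\Phi+a(1-\eta)=0\}.$$
This set is compact. Where $\eta=1$, we have $\nabla\eta=0$, so the defining function has the gradient $\nabla\Phi\ne0$. In the open set $\{\eta<1\}$, $N$ is the level set $\{\eta\Phi/(1-\eta)=-a\}$. By Sard's theorem, it is regular for almost every $a$. For such $a$, the hypersurface $N$ has all the stated properties.
\end{proof}

The same proof gives a hypersurface in $\R^n$ for every $n\ge50$, by letting $\Phi$ be independent of the additional variables. Targets of higher codimension are obtained from the inclusions $\R^n\subset\R^{n+k}$.

\subsection{Proofs of the Main Results}

\begin{proof}[Proof of Theorem \ref{general}]
Let $u$ and $N$ be given by Propositions \ref{exact} and \ref{target}. Then $u(0,\cdot)\equiv0$, and $u(t)$ is smooth on $S^1$ for every $t$.

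\medskip
\emph{The energy class and (ii).} The functions $H$ and $\nabla(\lambda G)$ and their time derivatives are $O(\ell^C)$, and they are supported in an interval of length $2\lambda$. As $\|\Lambda\,\cdot\,\|_{L^2}=\|\partial_x\,\cdot\,\|_{L^2}$, this gives:
$$\|v(t)\|_{L^2}+\|v_t(t)\|_{L^2}\le C\ell^C\lambda^{1/2},\qquad t\in I.$$
Hence $v\in C^1(\R;L^2)$, with $v=v_t=0$ for $t\notin I$.

Next, $\Lambda(\lambda G)$ has the same energy as $\partial_x(\lambda G)=G_y$. By \eqref{period}, a rescaled profile $q\in\cD$ has the energy $\frac12\int q\,\Lambda_\lambda q\,dy$, and the profile of $\partial_t(\lambda G)$ lies in $\cS^1_0$. With the formula for $E_*$ in the proof of Lemma \ref{bubble}(iv), we obtain:
\begin{equation}\label{energy}
E(u(t))=E(\tilde s(t))+\mathbf 1_I(t)\big(\bar c(t)^2E_*+O(\lambda^{1/2})\big).
\end{equation}
By \eqref{linearenergy}, $\tilde s_t\in L^2(\R_+\times S^1)$, and $E(\tilde s(t))$ is continuous and bounded by $\frac12\|g+r\|^2_{L^2}$. This bound tends to $0$ as $\kappa\to\infty$. So $u$ belongs to the energy class, and (ii) holds.

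\medskip
\emph{The equation.} On $I\times S^1$, the map $u$ is smooth and solves \eqref{flow} by Proposition \ref{target}. For $t\notin I$, we have $u=(0,\tilde s)$ and $Lu=0$, and $u_t=(0,\tilde s_t)$ is tangent to $N$. So $u_t+d\pi(u)\Lambda u=0$ at every time, and $u$ is a weak solution. Each $u(t)$ is a loop and $u$ is continuous in $L^2$, so $u$ takes values in a single component of $N$. We replace $N$ by this component.

\medskip
\emph{Proof of (i).} The map $\tilde s$ is smooth except at $(0,0)\in\Sigma$, and $v$ is smooth on $I\times S^1$. Let $(t_*,x_*)\notin\Sigma$ with $t_*\notin I$. Then $\xi(t)$ stays away from $x_*$ for $t\in I$ close to $t_*$. Near $(t_*,x_*)$, we thus have for $t\in I$:
$$v(t,x)=\Big(\frac{\lambda^2}{4\pi}\int\frac{G(t,y')\,dy'}{\sin^2\big((x-\xi-\lambda y')/2\big)},\ 0\Big).$$
All derivatives of this expression are $O(\lambda)$. So $v$ is smooth near $(t_*,x_*)$ by Lemma \ref{symbols}(i). On the other hand, $H^0\not\equiv0$. So the oscillation of $u_{46}(t,\cdot)$ on $\{|y|\le1\}$ is bounded from below, uniformly in $t\in I$. Every neighbourhood of a point of $\Sigma$ contains such intervals, and hence $u$ is discontinuous there.

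\medskip
\emph{Proof of (iii).} Pass to a subsequence along which $\xi(t_k)\to x_*$ and $\bar\vartheta(t_k)\to\vartheta_*\in\T^6$. By \eqref{leading}, the remark after it and Lemma \ref{auxiliary}(i), the rescaled maps converge in $C^\infty_{loc}$ to:
$$\omega_*(y):=\big(\bar c(t_*)\,\omega(t_*,\vartheta_*,y),\ \tilde s(t_*,x_*)\big).$$
The normal vectors $\lambda Lu$ converge to $\Lambda\omega_*$. So $\omega_*$ takes values in $N$ and is half-harmonic.

On a component of $I$, Proposition \ref{formal} gives $\bar\vartheta_j=\nu_j\log\lambda+O(1)$, and $\nu_j\ne0$ for some $j$. As $t$ approaches an endpoint, this angle takes every value in $\R/2\pi\Z$ infinitely often. So a continuum of limits $\vartheta_*$ occurs. By Lemma \ref{bubble}(i), the corresponding maps $\omega_*$ have different images.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{general} with any admissible pair. By \eqref{energy}, $E(u(t))\to E_*$ as $t\searrow0$. For $\tau\ge0$, the maps $u(\max(t-\tau,0),x)$ are pairwise different energy class solutions with datum $0$.
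\end{proof}

\begin{proof}[Proof of Corollary \ref{consequences}]
(a) Choose $\rho$ with $I=\,]0,7[\,\setminus K$. Enumerate the open rectangles $I_k\times I_k'$ with rational endpoints which meet $K\times S^1$. Each $I_k$ contains infinitely many gaps of $K$. Inductively, choose a gap in $I_k$ which has not been used before, and let $\xi$ take a value in $I_k'$ on it. Put $\xi=0$ on all other components of $I$. Then $K\times S^1\subset\Sigma$.

(b) Choose $\rho$ with $I=\,]0,2[\,\cup\,]2,3[$, and $\xi=0$. On the intervals where $u$ is smooth, $\frac d{dt}E(u)=-\|u_t\|_{L^2}^2$. By \eqref{energy}, the two one-sided limits of the energy at $t=2$ agree and exceed $E(u(2))$. At $t=3$, the energy drops and is continuous from the right. So $u$ satisfies the energy inequality from every time $t_1\ge1$ other than $2$.

A second solution is obtained by following $u$ up to time $2$ and continuing with $(0,P(t-2)*\tilde s(2))$. This continuation stays in $\{0\}\times\mathcal B\subset N$ and is annihilated by $L$. The second solution satisfies the energy inequality from every time $t_1\ge1$, and it differs from $u$ on $]2,3[$. Now shift time by $1$.

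(c) Choose $\rho$ with $I=\,]0,2[$, vanishing at $2$ so fast that $e^{-1/\rho(1+t)}\,\Gamma(t)\to0$ as $t\nearrow1$, and take $\xi=0$. By \eqref{leading}, $\|u_x(t)\|_{L^\infty}\ge C^{-1}/\lambda(t)$. So $u(1+t,x)$ has the required growth, and Theorem \ref{general}(iii) provides the bubbles.
\end{proof}

\appendix

\section{The Fixed Point Argument}

In this appendix, we prove Proposition \ref{exact}. Let $\cR r:=\nabla L^{-1}r$, and let $B$ be the $4\times2$ matrix with blocks $B_1,B_2$ from Lemma \ref{auxiliary}. The equation to be solved is:
$$\cE+(\nabla s)^Tr+(\cR r)^T(g+r)=0.$$
Let $\mathcal X$ be the space of smooth maps $r=(r_1,r_2)$ on $]-\infty,T]\times S^1$ such that $r_i$ vanishes outside $\cK\cap\{t\in\supp\chi_i\}$, and all derivatives are $O(\mu^M)$ for every $M$. We define $\mathcal T:\mathcal X\to\mathcal X$ by:
$$\mathcal Tr:=-B\big[\cE+(\cR r)^Tg+(\cR r)^Tr\big].$$
The bracket vanishes outside $\cK$, and $(\nabla s)^TB=Id$ on $\cK$. So it suffices to find a fixed point of $\mathcal T$, with bounds independent of $\kappa$. We use the norms:
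$$\|r\|_{k,M}:=\sum_{|\alpha|\le k}\|\mu^{-M}\partial^\alpha r\|_{L^2(]0,T[\times S^1)}.$$

\medskip
\emph{Step 1: Estimates.} The operator $\cR$ commutes with derivatives on $\mathcal X$. For $M\ge0$, the weight $\mu^{-2M}$ is non-increasing, so it is a superposition of indicator functions of intervals $]0,t[$. Hence \eqref{linearenergy} gives:
\begin{equation}\label{A1}
\|\mu^{-M}\partial^\alpha\cR r\|_{L^2}\le\|\mu^{-M}\partial^\alpha r\|_{L^2}.
\end{equation}
The first two derivatives of $\mu^{1-M}$ are $O(\mu^{-M})$. So Sobolev's embedding gives:
\begin{equation}\label{A2}
|\partial^\alpha r|+|\partial^\alpha\cR r|\le C\mu^{M-1}\|r\|_{|\alpha|+2,M}.
\end{equation}

Consider the linear term $(\cR r)^Tg=\sum_i(\cR r_i)^Tg_i$. If $t\in\supp\psi_i$, then $r_i$ vanishes during the time interval $]t/2,2t[$, by \eqref{gap}. Since $\mu(t/2)=\mu(t)^2$, the bounds for $P$ give for such $t$:
$$|\partial^\alpha\cR r_i(t,x)|\le Ct^{-2-|\alpha|}\int_0^{t/2}\|r_i(t')\|_{L^1}\,dt'\le C\mu(t)^{2M-2-|\alpha|}\,\|r\|_{0,M}.$$
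The doubling of the exponent is the reason for alternating between $s_1$ and $s_2$. The derivatives of $B$ and $g$ are bounded by powers of $\mu^{-1}$. So there are numbers $n_k$, independent of $M$, with:
\begin{equation}\label{A3}
\|B(\cR r)^Tg\|_{k,2M-n_k}\le C\|r\|_{0,M}.
\end{equation}
In a derivative of order at most $4$ of $(\cR r)^Tr'$, one factor carries at most two derivatives. After increasing $n_4$, we get from \eqref{A1} and \eqref{A2}:
\begin{equation}\label{A4}
\|B(\cR r)^Tr'\|_{4,2M-n_4}\le C\|r\|_{4,M}\|r'\|_{4,M}.
\end{equation}
Finally, $\|B\cE\|_{k,M}\le C$ for all $k$ and $M$, because $\lambda\le\mu$. The constants $C$ may depend on $k$, $\alpha$ and $M$.

\medskip
\emph{Step 2: Convergence.} Fix $M_0\ge n_4+1$ so large that $|B|\,\mu^{M_0-1}\le C\mu$. We have $\|\cdot\|_{4,M_0}\le e^{-\kappa/T}\|\cdot\|_{4,M_0+1}$. By \eqref{A3} and \eqref{A4}, for large $\kappa$ the map $\mathcal T$ preserves $\{r\in\mathcal X:\|r\|_{4,M_0}\le1\}$ and is a contraction there. So the iterates $r^0:=0$, $r^{n+1}:=\mathcal Tr^n$ form a Cauchy sequence in this norm. By \eqref{A2}, we may also assume:
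\begin{equation}\label{A5}
|B|\,\big(|r^n|+|\cR r^n|\big)\le\tfrac12,\qquad\forall n.
\end{equation}
No further condition on $\kappa$ is needed in what follows.

\medskip
\emph{Step 3: Higher regularity.} We show that the sequence $(r^n)$ is bounded in every norm $\|\cdot\|_{k,M}$. By \eqref{A3} and \eqref{A4}, a bound in $\|\cdot\|_{4,M}$ with $M\ge M_0$ implies a bound in $\|\cdot\|_{4,M+1}$. This settles the case $k=4$.

Let $k\ge5$, assume the claim for $k-1$ and all $M$, and let $|\alpha|=k$. The terms in $\partial^\alpha r^{n+1}$ which come from $\cE$ and $g$ are bounded by Step 1. The quadratic term contributes $B(\partial^\alpha\cR r^n)^Tr^n+B(\cR r^n)^T\partial^\alpha r^n$, together with terms in which both factors carry at most $k-1$ derivatives. In the latter, one factor carries at most $\lfloor k/2\rfloor\le k-3$ derivatives. They are therefore bounded by \eqref{A1}, \eqref{A2} and the induction hypothesis. Using \eqref{A1} and \eqref{A5}, we arrive at:
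$$\|\mu^{-M}\partial^\alpha r^{n+1}\|_{L^2}\le\tfrac12\|\mu^{-M}\partial^\alpha r^n\|_{L^2}+C_{k,M}.$$
This proves the claim.

By \eqref{A2}, the iterates converge smoothly to a fixed point $r\in\mathcal X$ which satisfies the required bounds. As $r$ vanishes for $t\ge T-1$, it extends by zero to $\R\times S^1$. \qed

\end{document}
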